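\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbf{R}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\dd}{\partial}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}.}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\title{Powers of Lie derivatives and the classification of modules
of differential operators on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\D^k_\lambda$ be the space of linear differential operators of order
at most $k$ acting on tensor densities of degree $-\lambda$ on $\R$.
Gargoubi and Ovsienko classified these spaces as modules over $\Diff(\R)$
and $\Vect(\R)$. For $k=3$ there are four isomorphism classes, and two
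modules of the generic class are related by a unique (up to a constant)
intertwining operator. For $k\geq4$, one has $\D^k_\lambda\cong\D^k_\mu$
only when $\lambda=\mu$ or $\lambda+\mu=-1$.
We give a short self-contained proof of these results. We show that a linear
map is an intertwining operator exactly when it acts by a scalar on functions
and on the $j$-th powers of Lie derivatives, for each $j$. The classification
then follows by expanding the square and the cube of a Lie derivative and
computing one double commutator. Neither an equivariant symbol nor cohomology
is needed, and no locality or continuity is assumed.
\end{abstract}

\section{Introduction}

A differential operator on the line transforms under a change of variable in
a way that depends on the geometric nature of its argument. One vector space
of operators thus carries a whole family of module structures.

\head{1.1 The module structures}
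Let $\K=\R$ or $\mathbf{C}$. Functions are smooth and $\K$-valued, the
parameters $\lambda,\mu$ belong to $\K$, and ``linear'' means $\K$-linear.
Put $\dd=d/dx$, and let $\D^k$ be the space of operators
\[
A=a_k(x)\dd^k+\dots+a_1(x)\dd+a_0(x).
\]
A diffeomorphism $g$ acts on densities of degree $-\lambda$, and hence on
operators, by
\[
g^*_\lambda\phi=(\phi\circ g^{-1})\,|(g^{-1})'|^{-\lambda},
\qquad
g(A)=g^*_\lambda A\,(g^*_\lambda)^{-1}.
\]
We identify a vector field $X(x)\dd$ with the function $X$. It acts on
densities by the Lie derivative $L^\lambda_X$, and on operators by the
commutator:
\[
L^\lambda_X=X\dd-\lambda X',
\qquad
\ad L^\lambda_X(A)=[L^\lambda_X,A].
\]
The resulting $\Diff(\R)$- and $\Vect(\R)$-module is denoted by
$\D^k_\lambda$. The sign of $\lambda$ is that used in the body of \cite{GO}.

\head{1.2 The problem of isomorphism}
Duval and Ovsienko \cite{DO} asked when two such modules on a manifold are
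isomorphic, and answered the question for $k\leq2$. Higher orders were treated
by Lecomte, Mathonet and Tousset \cite{LMT} in dimension at least two, and by
Gargoubi and Ovsienko \cite{GO} on the line.

The proof in \cite{GO} constructs an $sl_2$-equivariant symbol on $\D^4$,
shows that it is unique, and rewrites the action of $\Vect(\R)$ in terms of
this symbol by means of transvectants. The exceptional modules are separated
with the help of the cocycles of Feigin and Fuchs \cite{FF}, and a result of
\cite{LMT} reduces the case $k>4$ to $k=4$. The classification was later
extended to subquotients and to operators between densities of different
degrees \cite{LO,Ga,CL}. These works again rest on the $sl_2$-equivariant
symbol and on formulas for the action in terms of it, such as those of
\cite{CMZ}. Endomorphisms, including non-local ones, are classified in
\cite{GMO}.

\head{1.3 Powers of Lie derivatives}
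We work instead with the operators $(L^\lambda_X)^j$. Their transformation law
requires no calculation: only $X$ moves. An intertwining operator multiplies
$\dd^j$ by a constant, and this forces the same behaviour on $(L^\lambda_X)^j$
for every $X$. The problem is thereby reduced to linear relations among powers
of Lie derivatives.

Several ingredients are known. Symmetrized products of Lie derivatives are used
in \cite{GO} to express the intertwining operator after it has been
constructed; here they are the starting point. Invariance under the affine
subalgebra is a standard first step, see \cite{LMT,GO}. The work closest in
method is that of Conley and Martin \cite{CM} and of Conley and Goode \cite{CG}
on annihilators of density modules. They study the symmetric powers of the Lie
algebra of polynomial vector fields and the relations of degrees two and three
among Lie derivatives. In particular, the polynomial counterparts of the case
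$j=2$ of Lemma~\ref{gen}(ii) and of the factor $\lambda(\lambda+1)$ in
(\ref{square}) can be found in \cite{CG}. None of these results is used below.

\section{Main results}

The four theorems of this section are due to Gargoubi and Ovsienko \cite{GO};
our contribution is the proof in Sections 3--6. An {\it intertwining operator}
is any linear map commuting with the action. All statements hold both for
$\Diff(\R)$ and for $\Vect(\R)$.

\head{2.1 Classification of the modules}
Call the following five values of $\lambda$ {\it critical}:
\[
0,\qquad -1,\qquad -\tfrac12,\qquad -\tfrac12\pm\tfrac{\sqrt{21}}6 .
\]

\begin{theorem}\label{t1}
The modules $\D^3_\lambda$ form exactly four isomorphism classes. They
correspond to the set of non-critical values of $\lambda$ and to the sets
\[
\{0,-1\},\qquad\{-\tfrac12\},\qquad
\{-\tfrac12+\tfrac{\sqrt{21}}6,\,-\tfrac12-\tfrac{\sqrt{21}}6\}.
\]
\end{theorem}

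\begin{theorem}\label{t2}
Let $k\geq4$. Then $\D^k_\lambda\cong\D^k_\mu$ if and only if $\lambda=\mu$ or
$\lambda+\mu=-1$.
\end{theorem}

\head{2.2 The intertwining operator in order three}

\begin{theorem}\label{t3}
If $\lambda$ and $\mu$ are non-critical, the intertwining operators
$\D^3_\lambda\to\D^3_\mu$ are the constant multiples of a single
isomorphism $T$.
\end{theorem}

Write $[A_1,\dots,A_j]_+$ for the sum of the products of $A_1,\dots,A_j$ in all
$j!$ orders.

\begin{theorem}\label{t4}
With a suitable normalization, $T$ is given by
\begin{equation}\label{T}
\begin{aligned}
T(f)&=\frac{\mu(\mu+1)(2\mu+1)}{\lambda(\lambda+1)(2\lambda+1)}\,f,\\
T(L^\lambda_X)&=\frac{3\mu^2+3\mu-1}{3\lambda^2+3\lambda-1}\,L^\mu_X,\\
T([L^\lambda_X,L^\lambda_Y]_+)&=\frac{2\mu+1}{2\lambda+1}\,[L^\mu_X,L^\mu_Y]_+,\\
T([L^\lambda_X,L^\lambda_Y,L^\lambda_Z]_+)&=[L^\mu_X,L^\mu_Y,L^\mu_Z]_+
\end{aligned}
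\end{equation}
for all functions $f$ and vector fields $X,Y,Z$. In particular, these formulas
are compatible with all linear relations among the operators on the left.
\end{theorem}

\section{Action on products of Lie derivatives}

\head{3.1 Symmetrized products}
Diffeomorphisms act on operators by algebra automorphisms, and vector fields
act by derivations. On functions and on Lie derivatives the actions are the
usual ones:
\[
g(f)=f\circ g^{-1},\quad g(L^\lambda_X)=L^\lambda_{g_*X},\quad
[L^\lambda_Y,f]=Yf',\quad [L^\lambda_Y,L^\lambda_X]=L^\lambda_{[Y,X]},
\]
where $g_*X=(g'X)\circ g^{-1}$ and $[Y,X]=YX'-Y'X$. Therefore, for $j\geq1$,
the symmetric multilinear map
\[
S^\lambda_j(X_1,\dots,X_j)=\tfrac1{j!}\,[L^\lambda_{X_1},\dots,L^\lambda_{X_j}]_+
\]
is equivariant for both actions. Note that $L^\lambda_1=\dd$. Put
\[
Q^\lambda_0(a)=a,\qquad Q^\lambda_j(a)=S^\lambda_j(a,1,\dots,1).
\]
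The leading term of $Q^\lambda_j(a)$ is $a\dd^j$. Hence every $A\in\D^k$ has a
unique expansion
\begin{equation}\label{expansion}
A=Q^\lambda_k(b_k)+\dots+Q^\lambda_0(b_0)
\end{equation}
with functions $b_j$.

\head{3.2 Generators}
In the next lemma, ``equivariant'' refers to either one of the two actions.

\begin{lemma}\label{gen}
{\rm(i)} An equivariant linear map $F:\D^0\to\D^k_\mu$ with $F(x)=0$ is zero.

{\rm(ii)} An equivariant symmetric multilinear map $F:\Vect(\R)^j\to\D^k_\mu$
with $F(1,\dots,1)=0$ is zero.
\end{lemma}

\noindent{\bf Proof}.
(i) For the Lie algebra, use $f=[L^\lambda_f,x]$. For the group, the orbit of
the function $x$ contains all increasing diffeomorphisms. Every real function
$f$ is a difference of two of them, namely $f+h$ and $h$ with $h'=1+(f')^2$.

(ii) Suppose that, for some $m<j$,
\begin{equation}\label{ind}
F(X_1,\dots,X_m,1,\dots,1)=0\qquad\text{for all }X_1,\dots,X_m.
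\end{equation}
This holds for $m=0$, so it suffices to deduce it for $m+1$.

{\it The Lie algebra.} Act on (\ref{ind}) by a vector field $Y$. The terms
containing $[Y,X_i]$ vanish by (\ref{ind}). Since $[Y,1]=-Y'$, there remains
\[
(j-m)\,F(X_1,\dots,X_m,Y',1,\dots,1)=0,
\]
and $Y'$ is an arbitrary function.

{\it The group.} If $Y>0$ and $t(x)=\int_0^x du/Y(u)$ maps $\R$ onto $\R$, then
$Y=g_*1$ for $g=t^{-1}$. As the $X_i$ in (\ref{ind}) are arbitrary, we obtain
\[
F(X_1,\dots,X_m,Y,\dots,Y)=0.
\]
Fix a smooth periodic function $0\leq\chi\leq1$ equal to $0$ on some interval
and to $1$ on another. Let $Z=\chi v$ or $Z=(1-\chi)v$, where $v\geq0$. For every
$s\geq0$ we may take $Y=1+sZ$, since this field is positive and equals $1$ on a
periodic family of intervals. The resulting polynomial in $s$ is zero, and its
linear term gives
\[
F(X_1,\dots,X_m,Z,1,\dots,1)=0.
\]
These fields $Z$ span $\Vect(\R)$, because every real function
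$w=(1+w+w^2)-(1+w^2)$ is a difference of positive ones.
This proves Lemma~\ref{gen}.

\section{Diagonal form of intertwining operators}

The following criterion is the main step.

\begin{proposition}\label{diag}
For a linear map $T:\D^k_\lambda\to\D^k_\mu$, the following are equivalent:

{\rm(a)} $T$ commutes with the action of $\Diff(\R)$;

{\rm(b)} $T$ commutes with the action of $\Vect(\R)$;

{\rm(c)} there are constants $c_0,\dots,c_k$ such that, for all $f$ and $X$,
\begin{equation}\label{powers}
T(f)=c_0f,\qquad T\big((L^\lambda_X)^j\big)=c_j\,(L^\mu_X)^j
\quad(1\leq j\leq k).
\end{equation}
\end{proposition}

\noindent{\bf Proof}.
A symmetric multilinear map is determined by its values at equal arguments.
So (\ref{powers}) is equivalent to
\begin{equation}\label{polar}
T(f)=c_0f,\qquad T\circ S^\lambda_j=c_j\,S^\mu_j\quad(1\leq j\leq k).
\end{equation}
The maps $S^\lambda_j$ and $S^\mu_j$ are equivariant. By (\ref{expansion}), the
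values of the $S^\lambda_j$ together with the functions span $\D^k$. Thus (c)
implies (a) and (b).

Now assume (a) or (b). The operators invariant under translations (respectively,
killed by $\ad L_1$) are the polynomials in $\dd$. The dilation $x\mapsto2x$
multiplies $\dd^j$ by $2^j$ (respectively, $\ad L_x$ multiplies it by $-j$).
These eigenvalues are distinct and do not depend on the degree of the densities.
Hence
\[
T(\dd^j)=c_j\dd^j\qquad(0\leq j\leq k)
\]
for some constants $c_j$. Lemma~\ref{gen}(ii), applied to
$T\circ S^\lambda_j-c_jS^\mu_j$, gives the second part of (\ref{polar}).

The equivariant map $F(f)=T(f)-c_0f$ kills constants. Translations change the
function $x$ only by a constant, so $F(x)$ is a polynomial in $\dd$. But $x$ has
eigenvalue $2^{-1}$ (respectively, $1$), which does not occur on polynomials in
$\dd$. Therefore $F(x)=0$, and $F=0$ by Lemma~\ref{gen}(i).
This proves Proposition~\ref{diag}.

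\medskip

For $c=(c_0,\dots,c_k)$, the expansion (\ref{expansion}) allows us to define a
linear map $T_c:\D^k_\lambda\to\D^k_\mu$ by
\[
T_c\big(Q^\lambda_j(a)\big)=c_j\,Q^\mu_j(a)\qquad(0\leq j\leq k).
\]
It is bijective if and only if all $c_j\neq0$. By (\ref{polar}), every
intertwining operator is one of the maps $T_c$. Conversely, $T_c$ is an
intertwining operator exactly when it satisfies (\ref{powers}) for
$2\leq j\leq k$; the conditions on $f$ and on $L^\lambda_X=Q^\lambda_1(X)$ hold
by definition.

\section{Existence and uniqueness of the operator $T$}

In this section $k=3$. Put
\[
p_\lambda=\lambda(\lambda+1),\qquad
q_\lambda=3\lambda^2+3\lambda-1,\qquad
r_\lambda=\lambda(\lambda+1)(2\lambda+1).
\]

\head{5.1 The square and the cube of a Lie derivative}

\begin{lemma}\label{id}
For every vector field $X$,
\begin{align}
(L^\lambda_X)^2&=Q^\lambda_2(X^2)+p_\lambda\,X'^2,\label{square}\\
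(L^\lambda_X)^3&=Q^\lambda_3(X^3)+q_\lambda\,L^\lambda_{XX'^2}
+r_\lambda\,(X'^3+3XX'X'').\label{cube}
\end{align}
\end{lemma}

\noindent{\bf Proof}.
From $[\dd,L^\lambda_a]=L^\lambda_{a'}$ we get
\begin{align*}
Q^\lambda_2(a)&=L^\lambda_a\dd+\tfrac12L^\lambda_{a'}
=a\dd^2+(\tfrac12-\lambda)a'\dd-\tfrac\lambda2a'',\\
Q^\lambda_3(a)&=L^\lambda_a\dd^2+L^\lambda_{a'}\dd+\tfrac13L^\lambda_{a''}
=a\dd^3+(1-\lambda)a'\dd^2+(\tfrac13-\lambda)a''\dd-\tfrac\lambda3a'''.
\end{align*}
Multiplying out the powers of $X\dd-\lambda X'$ gives
\begin{align*}
(L^\lambda_X)^2={}&X^2\dd^2+(1-2\lambda)XX'\dd+\lambda^2X'^2-\lambda XX'',\\
(L^\lambda_X)^3={}&X^3\dd^3+3(1-\lambda)X^2X'\dd^2\\
&+\big((1-3\lambda)X^2X''+(1-3\lambda+3\lambda^2)XX'^2\big)\dd\\
&-\lambda X^2X'''+(3\lambda^2-\lambda)XX'X''-\lambda^3X'^3.
\end{align*}
Formula (\ref{square}) follows at once. Since $(X^3)''=3X^2X''+6XX'^2$ and
$(X^3)'''=3X^2X'''+18XX'X''+6X'^3$, we also have
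\[
(L^\lambda_X)^3-Q^\lambda_3(X^3)
=q_\lambda XX'^2\dd+(2\lambda-\lambda^3)X'^3+(3\lambda^2+5\lambda)XX'X''.
\]
Substitute $XX'^2\dd=L^\lambda_{XX'^2}+\lambda(X'^3+2XX'X'')$. The coefficients
of $X'^3$ and $XX'X''$ become $r_\lambda$ and $3r_\lambda$.
This proves Lemma~\ref{id}.

\begin{proposition}\label{three}
The map $T_c:\D^3_\lambda\to\D^3_\mu$ is an intertwining operator if and only if
\begin{equation}\label{system}
c_0p_\lambda=c_2p_\mu,\qquad c_1q_\lambda=c_3q_\mu,\qquad
c_0r_\lambda=c_3r_\mu.
\end{equation}
\end{proposition}

\noindent{\bf Proof}.
Lemma~\ref{id}, used for $\lambda$ and for $\mu$, gives
\begin{align*}
T_c\big((L^\lambda_X)^2\big)-c_2(L^\mu_X)^2={}&(c_0p_\lambda-c_2p_\mu)\,X'^2,\\
T_c\big((L^\lambda_X)^3\big)-c_3(L^\mu_X)^3={}&(c_1q_\lambda-c_3q_\mu)\,L^\mu_{XX'^2}\\
&+(c_0r_\lambda-c_3r_\mu)(X'^3+3XX'X'').
\end{align*}
So (\ref{system}) implies (\ref{powers}). For the converse, take $X=x$: the
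operators $L^\mu_x$ and $1$ are linearly independent.
This proves Proposition~\ref{three}.

\head{5.2 Proof of Theorem~\ref{t1}}
The modules $\D^3_\lambda$ and $\D^3_\mu$ are isomorphic if and only if
(\ref{system}) has a solution with all $c_j\neq0$. This requires the triples
$(p_\lambda,q_\lambda,r_\lambda)$ and $(p_\mu,q_\mu,r_\mu)$ to have their zeros
in the same positions. That condition is also sufficient: put $c_3=1$ and solve
successively for $c_1$, $c_0$, $c_2$, choosing the value $1$ whenever an
equation reads $0=0$.

Exactly four patterns of zeros occur. For $\lambda=0,-1$, only $p_\lambda$ and
$r_\lambda$ vanish. For $\lambda=-\frac12$, only $r_\lambda$ vanishes. For
$\lambda=-\frac12\pm\frac{\sqrt{21}}6$, only $q_\lambda$ vanishes. For all other
$\lambda$, none of them vanishes. This proves Theorem~\ref{t1}.

\head{5.3 Proof of Theorems~\ref{t3} and \ref{t4}}
For non-critical $\lambda$ and $\mu$, the solutions of (\ref{system}) are the
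multiples of
\[
(c_0,c_1,c_2,c_3)=
\Big(\frac{r_\mu}{r_\lambda},\ \frac{q_\mu}{q_\lambda},\
\frac{2\mu+1}{2\lambda+1},\ 1\Big).
\]
All four entries are non-zero, so $T=T_c$ is an isomorphism. For these
constants, (\ref{polar}) is the formula (\ref{T}).
This proves Theorems~\ref{t3} and \ref{t4}.

\section{Operators of order $k\geq4$}

\head{6.1 Conjugation}
The map $A\mapsto A^*=\sum_{i=0}^k(-\dd)^i\circ a_i$ is a linear involution. It
fixes functions and reverses products, and
$(L^\lambda_X)^*=-L^{-1-\lambda}_X$. It therefore satisfies (\ref{powers}) with
$\mu=-1-\lambda$ and $c_j=(-1)^j$. Hence $\D^k_\lambda\cong\D^k_{-1-\lambda}$
for every $k$.

\head{6.2 Proof of Theorem~\ref{t2}}
Only the necessity remains to be shown. Consider
\[
\Omega_\lambda=-\,\ad L^\lambda_{e^{-x}}\circ\ad L^\lambda_{e^x},
\qquad\text{where}\quad
L^\lambda_{e^{\pm x}}=e^{\pm x}(\dd\mp\lambda).
\]
For polynomials $P$ and $R$, the rule
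$P(\dd)\circ e^{\pm x}=e^{\pm x}P(\dd\pm1)$ gives
\begin{align*}
[L^\lambda_{e^x},P(\dd)]&=e^x(\dd-\lambda)\big(P(\dd)-P(\dd+1)\big),\\
[L^\lambda_{e^{-x}},e^xR(\dd)]&=(\dd+1+\lambda)R(\dd)-(\dd+\lambda)R(\dd-1).
\end{align*}
Combining the two lines, we find
\begin{equation}\label{omega}
\begin{aligned}
\Omega_\lambda P(\dd)={}&(\dd^2+\dd-p_\lambda)\big(P(\dd+1)-P(\dd)\big)\\
&+(\dd^2-\dd-p_\lambda)\big(P(\dd-1)-P(\dd)\big).
\end{aligned}
\end{equation}
In particular,
\[
\Omega_\lambda(\dd^2)=6\dd^2-2p_\lambda,\qquad
\Omega_\lambda(\dd^4)=20\dd^4+(10-12p_\lambda)\dd^2-2p_\lambda.
\]

Let $T:\D^k_\lambda\to\D^k_\mu$ be an isomorphism, $k\geq4$. By
Proposition~\ref{diag}, we have $T\Omega_\lambda=\Omega_\mu T$ and
$T(\dd^j)=c_j\dd^j$, with $c_j\neq0$ by injectivity. Evaluating the first
equality on $\dd^2$ and $\dd^4$ gives
\[
c_2p_\mu=c_0p_\lambda=c_4p_\mu,\qquad
c_2(10-12p_\lambda)=c_4(10-12p_\mu).
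\]
If $p_\mu=0$, then $p_\lambda=0$. If $p_\mu\neq0$, then $c_2=c_4$, and the last
equation gives $p_\lambda=p_\mu$. In both cases
\[
0=p_\lambda-p_\mu=(\lambda-\mu)(\lambda+\mu+1).
\]
This proves Theorem~\ref{t2}.

\section{Discussion and final remarks}

\head{7.1 Second order operators}
For $k=2$, only the first equation of (\ref{system}) is present. There are thus
two isomorphism classes, $\{0,-1\}$ and its complement, as found in \cite{DO}.

\head{7.2 Relation with the normal symbol}
It is observed in \cite{GO}, without explanation, that the constants in
(\ref{T}) are also those by which $T$ rescales the components of the
$sl_2$-equivariant symbol. In both descriptions they are simply the eigenvalues
of $T$ on $1,\dd,\dd^2,\dd^3$. Proposition~\ref{diag} shows that, in any order,
these eigenvalues determine the action on all symmetrized products.

\head{7.3 The difference operator}
The fields $e^{-x}$, $1$, $e^x$ span a copy of $sl_2$. On operators with constant
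coefficients, $\Omega_\lambda$ is its Casimir operator, up to normalization, and
(\ref{omega}) is a difference operator of Hahn type. The appearance of such
operators from Casimir elements is well known, see for instance \cite{GKR}.

\head{7.4 Scope}
The argument uses the fact that operators on densities of one fixed degree form
an algebra containing the Lie derivatives. We do not reprove the later extensions
\cite{LO,Ga,CL} to subquotients or to operators between densities of different
degrees.

\end{document}
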